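\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\title[Specular reflection in convex domains]{A short proof of stability for the
Boltzmann equation with specular reflection in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kim and Lee on global well-posedness,
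stability and exponential decay near a Maxwellian for the hard-sphere Boltzmann
equation with specular reflection, in a strictly convex $C^3$ domain and with a small
external potential. Since the billiard flow is symplectic, the Jacobian of position
with respect to initial velocity is a nonzero polynomial in time between bounces.
Two Duhamel iterations therefore suffice, and no derivative of the billiard map has
to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of hard spheres in a container $\Omega\subset\R^3$ is described by its
density $F(t,x,v)\ge0$ in phase space. Under an external potential
$\Psi(t,x)=\Phi(x)+\phi(t,x)$, the density solves the \textit{Boltzmann equation}
\begin{equation}\label{BE}
\p_tF+v\cdot\nabla_xF-\nabla_x\Psi\cdot\nabla_vF=Q(F,F),\qquad F(0)=F_0 .
\end{equation}
Here $Q=Q_+-Q_-$ is given by
\[
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,
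\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\dd\omega\dd u ,
\]
with $u'=u+[(v-u)\cdot\omega]\omega$ and $v'=v-[(v-u)\cdot\omega]\omega$. We consider
a wall with outward normal $n$ that reflects particles like a mirror:
\begin{equation}\label{BC}
F(t,x,v)=F(t,x,R_xv)\quad\text{for }x\in\p\Omega,\qquad R_xv=v-2(n(x)\cdot v)n(x).
\end{equation}
When $\phi\equiv0$, the \textit{local Maxwellian} $\mu_E=\mu e^{-\Phi}$, where
$\mu=e^{-|v|^2/2}$, is a steady solution.

Shizuta and Asano \cite{SA} announced in 1977 that $\mu$ is asymptotically stable in
smooth convex domains. Guo \cite{G1} proved this for strictly convex real analytic
domains by his $L^2$--$L^\infty$ method. Kim and Lee \cite{KL} removed the
analyticity and allowed small potentials. Their proof rests on explicit formulas for
the derivatives of each bounce, a decomposition of these derivatives in a moving
frame, and a third Duhamel iteration. The purpose of this paper is to prove their two
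main theorems without these tools.

We mention some related work. The analysis of \cite{KL} was carried further to certain
non-convex cylinders and tori in \cite{KL2,KKL}, and to a class of large data in
\cite{DKL}. For small Knudsen number, the stretching method of \cite{GJZ,Me} reduces
the geometry to a single bounce; this reduction is not available for \eqref{BE} in a
fixed domain. Large potentials in a periodic box are treated in \cite{K}.

The mass, energy and entropy of a solution should satisfy
\begin{gather}
\iint F(t)=\iint F_0,\qquad \iint F(t)\ln F(t)\le\iint F_0\ln F_0,\label{mass}\\
\iint\Big(\frac{|v|^2}2+\Phi\Big)F(t)+\int_0^t\!\!\iint F\,v\cdot\nabla_x\phi
=\iint\Big(\frac{|v|^2}2+\Phi\Big)F_0,\label{energy}
\end{gather}
where $\iint$ denotes the integral over $\Omega\times\R^3$. For $\phi\equiv0$ there may
also be conserved angular momenta. Let $\mathcal N$ be the linear span of $1$,
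$|v|^2/2+\Phi$, and all functions $b(x)\cdot v$ such that
\[
b(x)=(x-x_0)\times\varpi\ \ (x_0,\varpi\in\R^3),\qquad b\cdot n=0\text{ on }\p\Omega,
\qquad b\cdot\nabla\Phi=0\text{ in }\Omega .
\]
The usual normalization of mass, energy and angular momentum then reads
\begin{equation}\label{normal}
\iint q\,(F_0-\mu_E)=0\qquad\text{for all }q\in\mathcal N .
\end{equation}

We now state the results. Throughout, $\Omega$ is a bounded convex $C^3$ domain whose
boundary has positive principal curvatures. We write $F=\mu_E+\sqrt{\mu_E}f$,
$\vv=(1+|v|^2)^{1/2}$, and $w=\vv^\beta$, which is comparable to $(1+|v|)^\beta$.
Solutions are mild solutions with $wf$ bounded on bounded time intervals; see
Definition \ref{def:sol}.

\begin{theorem}\label{thm:stab}
Let $\beta\ge5/2$. There are $\kappa,\delta_0\in(0,1)$ and $C_1\ge1$, depending only on
$\Omega$ and $\beta$, with the following property. Let $\Phi\in C^2(\bar\Omega)$ and
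$\phi\in C([0,\infty);C^2(\bar\Omega))$ satisfy, for some $\lambda_\phi>0$ and all
$t\geq0$,
\begin{equation}\label{pot}
\|\Phi+\phi(t)\|_{C^2}\le\kappa,\qquad \|\phi(t)\|_{C^1}\le\delta_\phi e^{-\lambda_\phi t}.
\end{equation}
If $F_0\ge0$ and
$\delta:=\|wf_0\|_\infty+\delta_\phi+\delta_\phi/\lambda_\phi\le\delta_0$, then
\eqref{BE}--\eqref{BC} has a unique global solution. It is nonnegative, satisfies
\eqref{mass} and \eqref{energy}, and obeys
\[
\sup_{t\ge0}\|wf(t)\|_\infty\le C_1\delta .
\]
\end{theorem}

\begin{theorem}\label{thm:decay}
Assume in addition that $\phi\equiv0$. Then $\iint qF(t)$ is constant for every
$q\in\mathcal N$. There is $\lambda=\lambda(\Omega,\Phi)>0$ such that, if
\eqref{normal} holds and $\|wf_0\|_\infty$ is small enough, then
\[
\|wf(t)\|_\infty\le Ce^{-\lambda t}\|wf_0\|_\infty\qquad\text{for all }t\ge0 .
\]
The constant $C$ and the required smallness depend only on $\Omega,\Phi,\beta$.
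\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{KL}. The H\"older continuity of
the second derivatives of the potentials, assumed there, is not needed. Theorem
\ref{thm:stab} also needs neither the normalization \eqref{normal} nor an entropy term
in $\delta$. Our constants come from compactness and are not explicit; the same is
true of the rate in \cite{KL}.

Let $D=\p_t+v\cdot\nabla_x-\nabla_x\Psi\cdot\nabla_v$. Since
$D\mu_E=(v\cdot\nabla_x\phi)\mu_E$, the perturbation solves
\begin{equation}\label{feq}
Df+e^{-\Phi}Lf=-\big(\tfrac12f+\sqrt{\mu_E}\big)v\cdot\nabla_x\phi+e^{-\Phi/2}\Gamma(f,f),
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and
$Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)=\nu f-Kf$. We use the following standard
facts; see \cite[Chapter 7]{CIP}, \cite[Chapter 3]{Gl} and \cite[Lemma 3]{G1}.
The collision frequency satisfies $\nu_0\vv\le\nu(v)\le C\vv$ with $\nu_0>0$, and $K$
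is bounded on $L^2(\R^3)$. If $\PP$ is the orthogonal projection in $L^2(\R^3)$ onto
the span of $\sqrt\mu$, $v\sqrt\mu$, $|v|^2\sqrt\mu$, then
\begin{equation}\label{coer}
L\PP=0,\qquad \int fLf\dd v\ge c\int|\IP f|^2\dd v\quad\text{with }c>0 .
\end{equation}
The operator $K_w=wKw^{-1}$ has a kernel $k_w$, and
\begin{gather}
|k_w(v,u)|\le C|v-u|^{-1}e^{-|v-u|^2/10},\qquad \int|k_w(v,u)|\dd u\le C\vv^{-1},
\label{kernel}\\
|w\Gamma(f,g)|\le C\nu\,\|wf\|_\infty\|wg\|_\infty .\label{gamma}
\end{gather}
Apart from these facts and textbook analysis, the proofs use one outside result, the
velocity averaging lemma stated in Section \ref{sec:decay}.

\subsection{The $L^1$--$L^\infty$ bootstrap via two iterations}
Let $(X,V)(s;t,x,v)$ be the specular trajectory through $(x,v)$ at time $t$. Following
Vidav \cite{Vi} and Guo \cite{G1}, one iterates Duhamel's formula twice and must then
bound
\[
\int_{t-N}^t\int_{|u|\le N}g\big(s,X(s;t,x,u)\big)\dd u\dd s
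\]
by $\e\sup g+C\|g\|_{L^1}$, uniformly in $t$ and $x$. The difficulty is to justify the
change of variables $u\mapsto X$ after many bounces. There are two ingredients.

\textit{Symplectic structure.} Let $\Psi=0$, $A=\p_uX(s_0)$ and $B=\p_uV(s_0)$. Until
the next bounce, $\p_uX(s)=A+(s-s_0)B$. The flow is symplectic, so $A^TB$ is symmetric
and $A,B$ have no common null vector. These two facts make $A+iB$ invertible. Hence
the polynomial $\det(A+\sigma B)$ is not identically zero, whatever the previous
bounces were.

\textit{Compactness.} Invertibility of $\p_uX$ is an open condition in $x$ and in
$\Psi$. This gives the uniform estimate for all small potentials at once.

The first ingredient is the classical fact that conjugate points are isolated. The
matrix $A+iB$ is familiar from the theory of the Maslov index \cite{Ar}, and Jacobi
fields are a standard tool for billiards \cite{Wo}. What appears to be new is their use
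here: Guo obtained the nondegeneracy from analyticity, and Kim and Lee obtained rank
two after two iterations and rank three after a third.

\subsection{$L^1$-bounds and decay}
For Theorem \ref{thm:stab} we control the $L^1$ norm by the relative entropy. This idea
is due to Guo \cite{G2} and is also used in \cite{K,KL}. For Theorem \ref{thm:decay} we
use the contradiction scheme of \cite{G1,K,KL}, but apply it to nonlinear solutions
that Theorem \ref{thm:stab} has already bounded in $L^\infty$. Bounded functions cannot
concentrate at the wall, so we need no boundary layer estimate, no trace theorem and no
linear decay theory.

\section{Specular trajectories with a small potential}

Write $\Omega=\{\xi<0\}$, where $\xi\in C^3(\R^3)$ and $\nabla\xi\ne0$ on
$\{\xi=0\}=\p\Omega$. Extend $\Psi(t)$ to $\R^3$ by a fixed bounded linear extension
operator, and put $\Psi(t)=\Psi(0)$ for $t<0$. In this section and the next, $\Psi$ is
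any element of $C_b(\R;C_b^2(\R^3))$, with norm $\|\Psi\|_*$. The \textit{wall-free
flow} is the flow of $\dot X=V$, $\dot V=-\nabla_x\Psi(s,X)$ on $\R^6$.

\begin{definition}
Let $z=(x,v)\in\bar\Omega\times\R^3$. The trajectory $Z(s;t,z)=(X,V)(s;t,x,v)$ starts
from $z$ at time $t$ and follows the wall-free flow, forward or backward in time. Its
velocity is replaced by $R_XV$ whenever it is about to leave $\bar\Omega$, possibly
already at time $t$. It is \textit{regular up to time $s$} if $X(s)\in\Omega$ and,
between $t$ and $s$, it meets $\p\Omega$ finitely many times, always with
$n\cdot V\ne0$.
\end{definition}

\begin{lemma}\label{lem:symp}
Suppose the trajectory for $\Psi_0$ from $z_0\in\bar\Omega\times\R^3$ at time $t$ is
regular up to time $s_0$. Then the same holds for all $(s,z,\Psi)$ near
$(s_0,z_0,\Psi_0)$ with $z\in\bar\Omega\times\R^3$. There $Z(s;t,z)$ is $C^1$ in
$(s,z)$, and $Z$ and its derivatives are jointly continuous in $(s,z,\Psi)$. Moreover,
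for fixed $s$ and $t$,
\begin{equation}\label{symp}
\sum_i\mathrm dV_i\wedge\mathrm dX_i=\sum_i\mathrm dv_i\wedge\mathrm dx_i .
\end{equation}
In particular $\det\p_zZ=1$.
\end{lemma}

\begin{proof}
The wall-free flow is $C^1$ in the initial time, final time and initial point, and its
derivatives depend continuously on these and on $\Psi$. Each bounce time solves
$\xi(X)=0$ with $\frac{\mathrm d}{\mathrm ds}\xi(X)\ne0$. By the implicit function
theorem, applied to one bounce after another, the bounce times and $Z$ have the same
regularity. This includes a bounce at time $t$ when $x_0\in\p\Omega$; for nearby
$x\in\Omega$ it takes place shortly after the start. No new bounces appear. Indeed,
near each contact with the wall $\xi(X)$ is strictly monotone on each arc, and at other
times the reference trajectory stays in a compact subset of $\Omega$.

For \eqref{symp} we may assume $x\in\Omega$, by continuity. Consider the action
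\[
S(z)=\int_t^s\Big(\tfrac12|V|^2-\Psi(\tau,X)\Big)\dd\tau .
\]
Integrating by parts, an arc with end times $\tau_0,\tau_1$ and end points $y_0,y_1$
contributes
\[
\Big[V\cdot\mathrm dy_j-\big(\tfrac12|V|^2+\Psi\big)\,\mathrm d\tau_j\Big]_{j=0}^{j=1}
\]
to $\mathrm dS$. At a bounce $|V|$ is continuous, the jump of $V$ is normal to
$\p\Omega$, and $\mathrm dy_j$ is tangent to $\p\Omega$. So the terms at the bounces
cancel, and $\mathrm dS=V(s)\cdot\mathrm dX(s)-v\cdot\mathrm dx$. Taking the exterior
derivative, in the sense of distributions, gives \eqref{symp}.
\end{proof}

The next proof is Alexander's argument for hard spheres; see \cite[Chapter 4]{GST}.

\begin{lemma}\label{lem:ae}
For all $s$ and $t$, almost every trajectory starting in $\Omega\times\R^3$ at time $t$
is regular up to time $s$, and $Z(s;t,\cdot)$ preserves Lebesgue measure.
\end{lemma}

\begin{proof}
On the open set of regular starting points, $Z(s;t,\cdot)$ has Jacobian one and inverse
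$Z(t;s,\cdot)$. It remains to show that this set has full measure.

Fix $R$. Trajectories with $|v|\le R$ have speed at most some $R'$ between $t$ and $s$.
Along them $\xi(X)$ and $|V\cdot\nabla\xi(X)|$ are Lipschitz with some constant
$\Lambda$, because a reflection only changes the sign of $V\cdot\nabla\xi$. Cut the time
interval into $m$ steps of length $\tau$. If $|\xi(X)|>\Lambda\tau$ at the start of a
step, the step contains no bounce. If $|V\cdot\nabla\xi(X)|>\Lambda\tau$ at the start,
then $V\cdot\nabla\xi(X)$ does not vanish during the step. In that case there is at
most one bounce, and it is transversal. It falls at the end of the step only for a null
set of points, since the wall-free flow is a diffeomorphism.

The remaining points of $\Omega\times\{|v|\le R'\}$ form a set of measure $O(\tau^2)$.
The earlier steps preserve measure, so the non-regular starting points with $|v|\le R$
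have measure $O(m\tau^2)=O(1/m)$. Let $m\to\infty$.
\end{proof}

Without a potential we need this information for \textit{every} starting position. The
following lemma is the only place where convexity and the third derivative of $\xi$ are
used. It goes back to Halpern \cite{Ha}; compare the velocity lemma of \cite{G1}.

\begin{lemma}\label{lem:finite}
Let $\Psi=0$, $x\in\bar\Omega$ and $v\ne0$, with $n(x)\cdot v\ne0$ if $x\in\p\Omega$.
Then all bounces of the trajectory are transversal, and a bounded time interval
contains only finitely many.
\end{lemma}

\begin{proof}
Every segment of the trajectory contains interior points, so by convexity it meets
$\p\Omega$ transversally. Suppose that there are infinitely many bounces
$y_1,y_2,\dots$ in finite time. Write $y_{k+1}-y_k=\ell_ke_k$ with $|e_k|=1$, so that
$\sum\ell_k<\infty$. Put $a_k=-e_k\cdot\nabla\xi(y_k)>0$. The function
$\theta(r)=\xi(y_k+re_k)$ vanishes at $0$ and at $\ell_k$. Also $\theta'(0)=-a_k$ and,
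by the reflection law, $\theta'(\ell_k)=a_{k+1}$. Taylor's formula gives
\[
a_k=\tfrac12\theta''(0)\ell_k+O(\ell_k^2),\qquad
a_{k+1}=-a_k+\theta''(0)\ell_k+O(\ell_k^2)=a_k+O(\ell_k^2).
\]
Thus $a_k\to0$, so $e_k$ becomes tangential. Since the curvatures are positive,
$\theta''(0)\ge c>0$ for large $k$. Then $\ell_k\le Ca_k$, and
$a_{k+1}\ge(1-C\ell_k)a_k$. As $\sum\ell_k<\infty$, this contradicts $a_k\to0$.
\end{proof}

\begin{definition}\label{def:sol}
For measurable $H$ and $G$, we write $DH=G$ if, along almost every trajectory, $H$ is
absolutely continuous in time with derivative $G$. A \textit{solution} of
\eqref{BE}--\eqref{BC} is a function $F$ with $DF=Q(F,F)$ and $F(0)=F_0$, such that
$\|wf(t)\|_\infty$ is bounded on bounded time intervals.
\end{definition}

This is the usual mild formulation, in which \eqref{BC} is expressed by continuity
across the bounces. The product and chain rules hold for $D$. On $C^1$ functions that
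satisfy \eqref{BC}, it is the differential operator of the introduction. By Lemma
\ref{lem:ae}, if $H(0)$ and $DH$ are integrable, then
\begin{equation}\label{green}
\iint H(t)=\iint H(0)+\int_0^t\!\!\iint DH .
\end{equation}
Applied to products with test functions, \eqref{green} shows that $DH=G$ also holds in
the sense of distributions.

\section{Transversality via the symplectic structure}

\begin{lemma}\label{lem:det}
Let $\Psi=0$, and let $x\in\bar\Omega$ and $u$ satisfy the assumptions of Lemma
\ref{lem:finite}. On each open time interval without bounces, $\det\p_uX(s;t,x,u)$
vanishes for at most three values of $s$.
\end{lemma}

\begin{proof}
Fix $s_0\ne t$ in the interval, and let $A=\p_uX(s_0)$ and $B=\p_uV(s_0)$. On this
interval
\[
\p_uX(s)=A+(s-s_0)B .
\]
Restricting \eqref{symp} to fixed $x$ gives $A^TB=B^TA$. Therefore
\[
(A+iB)^*(A+iB)=A^TA+B^TB .
\]
The right side is positive definite, because $\binom AB$ consists of three columns of
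the invertible matrix $\p_zZ(s_0)$. So the polynomial $\det(A+\sigma B)$, of degree at
most three, does not vanish at $\sigma=i$. It thus has at most three zeros.
\end{proof}

Let $B_N$ be the open ball of radius $N$ about $0$ in $\R^3$. The next theorem is our
substitute for the trajectory analysis of \cite{KL}.

\begin{theorem}\label{thm:key}
For all $N,\e>0$ there are $\kappa,C>0$ with the following property. If
$\|\Psi\|_*\le\kappa$, $t\in\R$, $x\in\bar\Omega$, and $g\ge0$ is a bounded Borel
function on $(t-N,t)\times\Omega$, then
\begin{equation}\label{key}
\int_{t-N}^t\int_{B_N}g\big(s,X(s;t,x,u)\big)\dd u\dd s\le\e\sup g+C\|g\|_{L^1}.
\end{equation}
The integrand is taken to be zero where the trajectory is not regular.
\end{theorem}

\begin{proof}
Translating $\Psi$ in time, we may take $t=0$. Let $U=(-N,0)\times B_N$. If the
assertion fails, there are $\Psi_m\to0$, $x_m\to x\in\bar\Omega$ and $0\le g_m\le1$ such
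that
\begin{equation}\label{contra}
\int_Ug_m\circ Y_m>\e+m\|g_m\|_{L^1},\qquad
Y_m(s,u):=\big(s,X_{\Psi_m}(s;0,x_m,u)\big).
\end{equation}
The left side is at most $|U|$, so $\|g_m\|_{L^1}\to0$.

Let $Y$ be the corresponding map for $\Psi=0$ and the point $x$. Let $E\subset U$ be the
set where its trajectory is regular and $\det Y'=\det\p_uX\ne0$. By Lemma
\ref{lem:symp}, $E$ is open. By Lemmas \ref{lem:finite} and \ref{lem:det} and Fubini's
theorem, it has full measure in $U$.

Fix $p\in E$. By Lemma \ref{lem:symp} there is a ball $U_p\subset U$ about $p$ on which,
for all large $m$, the map $Y_m$ is $C^1$ and $\|Y'(p)^{-1}Y_m'-I\|\le\frac12$. Then
$Y_m$ is injective on $U_p$, and its Jacobian is bounded away from zero uniformly in
$m$. Hence
\[
\int_{U_p}g_m\circ Y_m\le C_p\|g_m\|_{L^1}\to0 .
\]
Finitely many balls $U_p$ cover $U$ up to a set of measure $\e/2$, and $g_m\le1$. So the
upper limit of the left side of \eqref{contra} is at most $\e/2$, a contradiction.
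\end{proof}

\section{A time-dependent potential}

In this section we assume \eqref{pot} with $\kappa,\delta_\phi\le1$. Then
$\|\Phi\|_{C^1}\le\kappa+\delta_\phi$ and $\|\Psi\|_*\le C\kappa$. By \eqref{feq}, the
function $h=wf$ solves $Dh+\nu h=K_wh+G[h]$, where
\begin{align*}
G[h]={}&(1-e^{-\Phi})(\nu h-K_wh)
-\Big(\frac12v\cdot\nabla_x\phi+\frac{\nabla_x\Psi\cdot\nabla_vw}{w}\Big)h\\
&-w\sqrt{\mu_E}\,v\cdot\nabla_x\phi+e^{-\Phi/2}w\Gamma\Big(\frac hw,\frac hw\Big).
\end{align*}
From \eqref{kernel} and \eqref{gamma},
\begin{equation}\label{G}
|G[0]|\le C\nu\delta_\phi,\qquad
|G[h]-G[\tilde h]|\le C\nu\,\big(\kappa+\delta_\phi+\|h\|_\infty+\|\tilde h\|_\infty\big)
\|h-\tilde h\|_\infty .
\end{equation}
Along $Z(s)=Z(s;t,z)$, Duhamel's formula reads
\begin{equation}\label{duh}
h(t,z)=e^{-\int_{t_0}^t\nu(V)}h(t_0,Z(t_0))
+\int_{t_0}^te^{-\int_s^t\nu(V)}\big(K_wh+G[h]\big)(s,Z(s))\dd s .
\end{equation}
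We will use repeatedly that $\int_{t_0}^te^{-\int_s^t\nu(V)}\nu(V(s))\dd s\le1$.

\begin{lemma}[Local existence]\label{lem:local}
There are $T_0>0$ and $C_0\ge1$, depending only on $\Omega$ and $\beta$, such that if
$\kappa$, $\delta_\phi$ and $\|h(0)\|_\infty$ are small, there is a solution on
$[0,T_0]$ with $\|h(t)\|_\infty\le C_0(\|h(0)\|_\infty+\delta_\phi)$. On any time
interval, solutions are unique, and $F_0\ge0$ implies $F\ge0$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and $M=\sup_{[0,T_0]}\|h\|_\infty$. The right side of \eqref{duh} is at
most
\[
\|h(0)\|_\infty+C\delta_\phi+C(T_0+\kappa+\delta_\phi+M)M .
\]
By this and \eqref{G}, for small $T_0$ it defines a contraction of the ball
$M\le2(\|h(0)\|_\infty+C\delta_\phi)$. This gives existence.

Let $d$ be either $|F-\tilde F|$, for two solutions with the same datum, or
$\max(-F,0)$, when $F_0\ge0$. Solutions are bounded by $C\sqrt\mu$ on bounded time
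intervals. So in both cases $d(0)=0$, $0\le d\le C\sqrt\mu$, and
\[
Dd\le C\sum_\pm\big[Q_\pm(d,\sqrt\mu)+Q_\pm(\sqrt\mu,d)\big].
\]
We show $d=0$ with a shrinking Gaussian weight, a familiar device in the local theory
\cite{Uk}. Let $W=\exp\{(\frac14-\sigma t)\vv^2\}$ for $0\le t\le1/(8\sigma)$, and let
$m=\sup\|Wd\|_\infty<\infty$ over this interval. Since $W(u')W(v')=W(u)W(v)$ and
$\sqrt\mu\le CW^{-1}$, we have $W\,Dd\le Cm\vv$. Also $DW\le-(\sigma-C)\vv W$. Here $C$
does not depend on $\sigma$. Thus
\[
D(Wd)+(\sigma-C)\vv\,Wd\le Cm\vv ,
\]
and integration along trajectories gives $m\le Cm/(\sigma-C)$. For $\sigma>2C$ we get
$m=0$. Repeat this on the following intervals of length $1/(8\sigma)$.
\end{proof}

\begin{lemma}\label{lem:entropy}
A nonnegative solution satisfies \eqref{mass} and \eqref{energy}. If $\phi\equiv0$, then
$\iint qF(t)$ is constant for $q\in\mathcal N$. If
$M=\sup_{[0,t]}\|h\|_\infty\le1$, then
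\begin{equation}\label{L1}
\|F(t)-\mu_E\|_{L^1}^2\le C\big(\|h(0)\|_\infty^2+M\delta_\phi/\lambda_\phi\big).
\end{equation}
\end{lemma}

\begin{proof}
Each $q\in\mathcal N$ is a collision invariant and satisfies \eqref{BC}. Moreover,
$D(|v|^2/2+\Phi)=-v\cdot\nabla_x\phi$, and $Dq=0$ when $\phi\equiv0$. So the
conservation laws and \eqref{energy} follow from \eqref{green} with $H=qF$.

For the entropy put $F_\e=F+\e\mu$ with $0<\e<1/2$. Then
$|\ln F_\e|\le C(|\ln\e|+\vv^2)$ and
\[
DF_\e=Q(F_\e,F_\e)-\e\big[Q(F,\mu)+Q(\mu,F)-(v\cdot\nabla_x\Psi)\mu\big].
\]
The bracket is $O(\vv\sqrt\mu)$, and Boltzmann's inequality gives
$\int Q(F_\e,F_\e)(1+\ln F_\e)\dd v\le0$. By \eqref{green},
$\iint F_\e\ln F_\e$ increases by at most $O(\e|\ln\e|)$ on $[0,t]$. Letting $\e\to0$
completes the proof of \eqref{mass}.

Now let $\mathcal E(t)=\iint\big(F\ln(F/\mu_E)-F+\mu_E\big)$. By \eqref{mass},
\eqref{energy} and $\int v\mu\dd v=0$,
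\[
\mathcal E(t)\le\mathcal E(0)-\int_0^t\!\!\iint\sqrt{\mu_E}f\,v\cdot\nabla_x\phi
\le\mathcal E(0)+CM\delta_\phi/\lambda_\phi .
\]
For $r\ge0$ we have $(\sqrt r-1)^2\le r\ln r-r+1\le(r-1)^2$. The second inequality
gives $\mathcal E(0)\le\|f_0\|_2^2\le C\|h(0)\|_\infty^2$. The first, with the
Cauchy--Schwarz inequality, gives $\|F(t)-\mu_E\|_{L^1}^2\le C\mathcal E(t)$.
\end{proof}

\begin{proposition}\label{prop:boot}
There are $T,C>0$ and $\delta_1\in(0,1)$, depending only on $\Omega$ and $\beta$, with
the following property. If $F$ is a solution on $[t-T,t]$, and $\kappa$, $\delta_\phi$
and $M=\sup_{[t-T,t]}\|h\|_\infty$ are at most $\delta_1$, then
\begin{equation}\label{boot}
\|h(t)\|_\infty\le\frac M2+C\delta_\phi+C\int_{t-T}^t\|F(s)-\mu_E\|_{L^1}\dd s .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1.} Put $\rho_N(s,y)=\int_{B_N}|h(s,y,u)|\dd u$. For every $\e>0$ and all
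large $N$,
\begin{equation}\label{trunc}
|K_wh|\le\e\|h\|_\infty+N\rho_N .
\end{equation}
Indeed, by \eqref{kernel}, the regions $|v|>R$, $|u-v|<1/R$ and $|u-v|>R$ contribute at
most $\e\|h\|_\infty$ when $R$ is large. Elsewhere $|k_w|\le CR$ and $|u|\le2R$.

Let $\mathcal G=\sup_{[t-T,t]}\|G[h]/\nu\|_\infty$. Insert \eqref{trunc} in \eqref{duh},
taken over an interval of length $N$. We find that for every $\e>0$ there is $N(\e)$
such that, for $N=N(\e)$ and almost every $(y,u)$,
\begin{equation}\label{once}
|h(s,y,u)|\le\e M+\mathcal G+N\int_{s-N}^s\rho_N\big(\tau,X(\tau;s,y,u)\big)\dd\tau ,
\end{equation}
provided that $[s-N,s]\subset[t-T,t]$. The number $N(\e)$ depends only on $\e$ and
$\beta$.

\step{2} Choose in turn
\[
N_1=N(\tfrac18),\qquad \e_2=\frac1{8N_1^2|B_{N_1}|},\qquad N_2=N(\e_2),\qquad
\e_3=\frac1{8N_1^2N_2|B_{N_2}|},
\]
and let $T=N_1+N_2$. A first use of \eqref{once} gives
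\[
\|h(t)\|_\infty\le\frac M8+\mathcal G+N_1^2\sup_{t-N_1\le s\le t}\|\rho_{N_1}(s)\|_\infty .
\]
To bound $\rho_{N_1}(s,y)$, integrate \eqref{once} with $\e=\e_2$ over $u\in B_{N_1}$.
Then apply Theorem \ref{thm:key}, with parameters $\max(N_1,N_2)$ and $\e_3$, to the
function equal to $\rho_{N_2}$ for $\tau\in(s-N_2,s)$ and to zero otherwise. This is
allowed if $\delta_1$ is small. Since $\rho_{N_2}\le|B_{N_2}|M$, we obtain
\[
\|\rho_{N_1}(s)\|_\infty\le|B_{N_1}|(\e_2M+\mathcal G)+N_2\e_3|B_{N_2}|M
+C\int_{t-T}^t\|\rho_{N_2}(\tau)\|_{L^1}\dd\tau .
\]
For $|v|\le N_2$ we have $|h|\le C|F-\mu_E|$. Altogether,
\[
\|h(t)\|_\infty\le\frac38M+C\mathcal G+C\int_{t-T}^t\|F(s)-\mu_E\|_{L^1}\dd s .
\]
Finally, \eqref{G} gives $C\mathcal G\le M/8+C\delta_\phi$ once $\delta_1$ is small
enough.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Take $\kappa$ and $\delta_0$ small. Lemma \ref{lem:local} can be applied from any initial
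time. Finitely many applications give a solution on $[0,T]$ with
$\|h\|_\infty\le C\delta$.

Suppose that the solution exists on $[0,t_1]$, where $t_1\ge T$, and that
$M=\sup_{[0,t_1]}\|h\|_\infty\le\delta_1$. Using \eqref{boot} and \eqref{L1} at the
times $t\in[T,t_1]$, we get
\[
M\le\frac M2+C\delta+C(\delta^2+\delta M)^{1/2}.
\]
Hence $M\le C_1\delta$, with $C_1$ independent of $t_1$. Lemma \ref{lem:local} then
extends the solution to $[0,t_1+T_0]$ with $\|h\|_\infty\le C_0(C_1+1)\delta$. This is
at most $\delta_1$ if $\delta_0$ is small. By induction the solution is global and
$\|h\|_\infty\le C_1\delta$. The other assertions are contained in Lemmas
\ref{lem:local} and \ref{lem:entropy}.
\end{proof}

\section{A time-independent potential}\label{sec:decay}

From now on $\phi\equiv0$ and $\delta_\phi=0$. We first identify the possible limits of
solutions whose dissipation vanishes. Computations of this kind are classical; see
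\cite{De,G1,K,KL}.

\begin{lemma}\label{lem:rigid}
Let $p=a+b\cdot v+c|v|^2$ with $a,b,c\in L^\infty((0,\infty)\times\Omega)$. Suppose that
$Dp=0$ in the sense of distributions, that
\begin{equation}\label{flux}
\int_0^\infty\!\!\iint p\,\mu_E\,(\p_t\psi+v\cdot\nabla_x\psi)=0\qquad
\text{for all }\psi\in C^1_c((0,\infty)\times\bar\Omega),
\end{equation}
and that $\iint p(t)q\mu_E=0$ for all $q\in\mathcal N$ and almost every $t$. Then $p=0$.
\end{lemma}

\begin{proof}
The assumptions are preserved by mollification in time, so we may assume that $p$ is
smooth in $t$. Put the origin at the centroid of $\Omega$. Comparing powers of $v$ in
$Dp=0$ gives
\[
\nabla c=0,\qquad \p_ib_j+\p_jb_i=-2\delta_{ij}\p_tc,\qquad
\p_tb+\nabla a=2c\nabla\Phi,\qquad \p_ta=b\cdot\nabla\Phi .
\]
By the first two equations, $c=c(t)$ and $b+c'(t)x$ is an infinitesimal rigid motion:
\[
b=-c'(t)x+\varpi(t)\times x+r(t).
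\]
In particular, the flux $\int vp\mu_E\dd v=(2\pi)^{3/2}e^{-\Phi}b$ is $C^1$ up to the
boundary. So \eqref{flux} and the divergence theorem give $b\cdot n=0$ on $\p\Omega$.
Then $\int_\Omega\operatorname{div}b=0$ gives $c'=0$, and
$\int_\Omega b_i=\int_\Omega\operatorname{div}(x_ib)=0$ gives $r=0$.

The curl of the third equation now yields $\varpi'=0$, and that equation reduces to
$a=2c\Phi+\alpha(t)$. The fourth reads $\alpha'(t)=b\cdot\nabla\Phi$. Since
$\int_\Omega b\cdot\nabla\Phi=\int_\Omega\operatorname{div}(\Phi b)=0$, both sides vanish.
Hence
\[
p=\alpha+(\varpi\times x)\cdot v+2c\,(|v|^2/2+\Phi)\in\mathcal N ,
\]
and the choice $q=p$ gives $p=0$.
\end{proof}

We use the averaging lemma of DiPerna and Lions \cite{DL} in the following form; see
also \cite[Chapter 7]{Gl}. \textit{If $g,G_0,G_1\in L^2(\R\times\R^3\times\R^3)$ satisfy
$(\p_t+v\cdot\nabla_x)g=G_0+\nabla_v\cdot G_1$, and $\psi\in C_c^\infty(\R^3)$, then}
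\begin{equation}\label{avg}
\Big\|\int g\psi\dd v\Big\|_{H^{1/4}(\R\times\R^3)}
\le C_\psi\big(\|g\|_2+\|G_0\|_2+\|G_1\|_2\big).
\end{equation}

\begin{proposition}\label{prop:half}
There is an integer $m\ge1$ such that $\|wf(m)\|_\infty\le\frac12\|wf_0\|_\infty$
whenever $F_0\ge0$ satisfies \eqref{normal} and $\|wf_0\|_\infty\le\delta_0/(C_1m)$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Suppose not. Then for each $m$ there is such a solution $f_m$ with
$a_m:=\|wf_m(0)\|_\infty\le\delta_0/(C_1m)$ and $\|wf_m(m)\|_\infty>a_m/2$. Put
$g_m=f_m/a_m$. Theorem \ref{thm:stab}, applied from time $0$ and from time $t$, gives
\begin{equation}\label{two}
\|wg_m(t)\|_\infty\le C_1\quad(t\ge0),\qquad
\|wg_m(t)\|_\infty\ge\frac1{2C_1}\quad(0\le t\le m).
\end{equation}
By \eqref{feq},
\begin{equation}\label{geq}
Dg_m=-e^{-\Phi}L\IP g_m+a_me^{-\Phi/2}\Gamma(g_m,g_m).
\end{equation}
Apply \eqref{green} to $g_m^2$, and use \eqref{coer}, \eqref{gamma} and
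$\nu w^{-2}\in L^1(\R^3)$. This yields
\[
\int_0^m\|\IP g_m\|_2^2\dd t\le C+Cma_m\le C .
\]
Cut $[0,m]$ into $\lfloor\sqrt m\rfloor$ equal intervals. On one of them the integral is
at most $C/\lfloor\sqrt m\rfloor$. Translate time so that this interval begins at $0$.
After this translation the upper bound in \eqref{two} still holds, the lower bound holds
on $[0,\sqrt m]$, and
\begin{equation}\label{diss}
\IP g_m\to0\quad\text{in }L^2((0,R)\times\Omega\times\R^3)\text{ for every }R .
\end{equation}

\step{2} We claim that $g_m\to0$ in the same spaces, along a subsequence. Since
$|g_m|\le C_1/w$, we may assume that $g_m$ converges weakly in each of them to a
function $g$ with $|g|\le C_1/w$. By \eqref{diss}, $g=p\sqrt{\mu_E}$ with
$p=a+b\cdot v+c|v|^2$ and bounded $a,b,c$.

The right side of \eqref{geq} tends to zero in $L^2$ on bounded sets, so $Dp=0$.
Applying \eqref{green} to $\psi(t,x)\sqrt{\mu_E}f_m$ and passing to the limit gives
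\eqref{flux}. By Lemma \ref{lem:entropy} and \eqref{normal},
$\iint q\sqrt{\mu_E}g_m(t)=0$ for all $t$ and all $q\in\mathcal N$, and this also passes
to the limit. Lemma \ref{lem:rigid} shows that $g=0$.

Let $\chi\in C_c^\infty((0,\infty)\times\Omega\times\R^3)$. By \eqref{geq},
\[
(\p_t+v\cdot\nabla_x)(\chi g_m)=\nabla_v\cdot(\chi g_m\nabla\Phi)+D(\chi g_m),
\]
and $D(\chi g_m)$ is bounded in $L^2$. By \eqref{avg} and Rellich's theorem,
$\int g_m\psi\dd v\to0$ in $L^2_{\mathrm{loc}}((0,\infty)\times\Omega)$ for every
$\psi\in C_c^\infty(\R^3)$. The bound $|g_m|\le C_1/w$ extends this convergence to
$L^2((0,R)\times\Omega)$ and to all $\psi\in L^2(\R^3)$. Thus $\PP g_m\to0$. Together
with \eqref{diss}, this proves the claim.

\step{3} Along this subsequence put
\[
M_k=\limsup_{m\to\infty}\ \sup_{kT\le t\le(k+1)T}\|wg_m(t)\|_\infty .
\]
By Step 1, $1/(2C_1)\le M_k\le C_1$ for all $k\geq0$. Now apply \eqref{boot} to $f_m$
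and divide by $a_m$. The last term is at most $C\int_{t-T}^t\|g_m\|_2\dd s$, which tends
to zero by Step 2. Hence $M_k\le\frac12\max(M_{k-1},M_k)$ for $k\ge1$. Therefore
$M_k\le2^{-k}C_1$, which is impossible for large $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:decay}}]
The conservation laws were proved in Lemma \ref{lem:entropy}. They show that
\eqref{normal} persists in time, so Proposition \ref{prop:half} can be iterated:
$\|wf(km)\|_\infty\le2^{-k}\|wf_0\|_\infty$ for all $k$. Using Theorem \ref{thm:stab}
between these times, we obtain
\[
\|wf(t)\|_\infty\le2C_1\,2^{-t/m}\|wf_0\|_\infty .
\]

It remains to see that the rate can be taken independent of $\beta$. We may assume that
$\kappa$ is no larger than its value for $\beta=5/2$. Let $\lambda_0(\Omega,\Phi)$ be
the rate just found for $\beta=5/2$, and put $\lambda=\min(\lambda_0,\nu_0/2)$. For
general $\beta$ and small $\kappa$ and $\|h(0)\|_\infty$, the bounds \eqref{G} and
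\eqref{trunc} give
\[
|K_wh+G[h]|(s)\le\nu\big(\tfrac14\|h(s)\|_\infty+C\|f(s)\|_\infty\big),\qquad
\|f(s)\|_\infty\le Ce^{-\lambda s}\|h(0)\|_\infty .
\]
Insert this in \eqref{duh} with $t_0=0$, and multiply by $e^{\lambda t}$. Since
$\nu-\lambda\ge\nu/2$, the quantity $A(t)=\sup_{s\le t}e^{\lambda s}\|h(s)\|_\infty$
satisfies $A(t)\le C\|h(0)\|_\infty+\frac12A(t)$. This completes the proof.
\end{proof}

\end{document}
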